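\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\dist}{dist}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\bD}{\mathbf D}
\newcommand{\ep}{\epsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\reg}{{}^{\mathrm{reg}}\!\!\int}

\title{The index of Dirac operators on quasi-asymptotically locally Euclidean manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
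\maketitle

\begin{abstract}
Let $X$ be a quasi-asymptotically locally Euclidean manifold of any depth, modelled at infinity on a quotient $V/G$, and let $D$ be a twisted Dirac operator on $X$. We prove an equivariant index formula for $D$ with no invertibility hypothesis at infinity. Every stratum of $V/G$ contributes to the index defect, through the harmonic spinors of its noncompact fibre. We first approximate $X$ by manifolds on which a supertrace can be computed exactly, and then determine the limit of $D$ under rescaling. On the Hilbert schemes of points of $\CC^2$ the formula becomes the multiple cover formula of Gromov--Witten theory, and gives in closed form the $L^2$ index for every power of the tautological line bundle.
\end{abstract}

\section{Introduction}

Let $X$ be a complete spin manifold of even dimension $n$, and $D$ a twisted Dirac operator on it. When $D$ has a finite index, one wants to know how it differs from the Atiyah--Singer integral. For a cylindrical end the difference is an eta invariant \cite{APS}. For an end which fibres over a cone with closed fibres, Leichtnam, Mazzeo and Piazza \cite{LMP} expressed it through the Bismut--Cheeger eta form \cite{BC}, provided that the Dirac operators of the fibres are invertible. Vaillant \cite{V} treated fibred cusps whose fibre null spaces form a bundle.

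For many Ricci-flat metrics the fibres at infinity are themselves noncompact, with fibred ends of their own. The basic examples are the quasi-asymptotically locally Euclidean (QALE) metrics of Joyce \cite{J} on resolutions of $\CC^m/G$, which led to the theory of quasi-asymptotically conical and quasi-fibred boundary metrics \cite{DM,CDR}. Here the fibre operators are never invertible: zero is in their continuous spectrum, and is usually an eigenvalue as well. We determine the index defect for QALE metrics of arbitrary depth.

The geometry is described as follows. Let $V$ be a Euclidean space and $G\subset O(V)$ a finite group. Let $\cA$ be a finite $G$-invariant family of subspaces, closed under intersection, which contains $0$, $V$ and the fixed space of each element of $G$. We make one assumption throughout. It holds automatically for complex subspaces of a Hermitian space.

\begin{assumption}\label{gap}
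If $W\subsetneq W'$ belong to $\cA$, then $\dim W'-\dim W\geq2$.
\end{assumption}

Write $G_W$ for the pointwise stabilizer of $W\in\cA$, and $W^\circ$ for the set of points of $W$ which lie in no smaller member of $\cA$. For $W\subset W'$ put
\[
U_{WW'}(R)=\{v\in V:\ \dist(v,W'')>R\text{ for all }W''\in\cA\text{ containing }W\text{ but not }W'\}.
\]
On this set the natural map $V/G_{W'}\to V/G_W$ is a local homeomorphism.

\begin{definition}\label{qale}
A \emph{QALE system} consists of the following data.
\begin{enumerate}
\item For each $W\in\cA$, a complete spin Riemannian product $M_W=W\times X_W$ of dimension $n$, a Hermitian bundle with connection $E_W$ pulled back from $X_W$, and a proper Lipschitz map $X_W\to W^\perp/G_W$. The induced map $M_W\to V/G_W$ is denoted by $\pi$.
\item An action of $G$ by product isometries $M_W\to M_{gW}$ covering the action on $V$, lifted to spinors and to the bundles with connection. The group $G_W$ acts trivially on $M_W$ and on its bundles.
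\item For $W\subset W'$, a \emph{chart} $\Psi_{WW'}$, mapping the part of $M_{W'}$ over $U_{WW'}(R_0)$ to $M_W$. It is the product of $\mathrm{id}_W$ with a map of the remaining factors. It covers $V/G_{W'}\to V/G_W$, and is a diffeomorphism over every open set on which that map is injective. The charts are lifted to the spin structures and, unitarily, to the bundles. They are $G$-equivariant, and $\Psi_{WW'}\Psi_{W'W''}=\Psi_{WW''}$ where both sides are defined.
\end{enumerate}
We require that, for some $\kappa>0$, the chart $\Psi_{WW'}$ preserve metrics and connections over $U_{WW'}(R)$ up to an error $O(R^{-1-\kappa})$ in every $C^l$ norm. The QALE manifold is $X=M_0$, with the bundle $E=E_0$ and the twisted Dirac operator $D$.
\end{definition}

Joyce's metrics \cite[Ch.~9]{J} on crepant resolutions satisfy this with $\kappa=1$ and $X_V$ a point. (The blow-down map is made Lipschitz as explained after Lemma \ref{graf}.) We allow $X_V$ to be any closed manifold, as in the fibred boundary case.

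The Dirac operator of $M_W$ is the sum of two anticommuting terms, the flat Dirac operator $\partial_W$ along $W$ and an operator $B_W$ along $X_W$. On $X_W$ put $\rho=\max(1,|\pi|)$, and define
\[
\cK_W=\{\psi:\ B_W\psi=0,\ \rho^{-1/2}\psi\in L^2(X_W)\}.
\]
This is a graded module over the Clifford algebra of $W$. We write $\Ind(D)$ for the superdimension of $\cK_0$.

A \emph{symmetry} is an element $\gamma\in O(V)$ which normalizes $G$ and preserves $\cA$, together with an action on the whole system, compatible with all of its structure. We require that no intersection of members of $\cA$ and fixed spaces of elements of $G\gamma$ be a line. This holds for $\gamma=1$, and also whenever everything is complex linear. Let $\AS_\gamma$ be the Atiyah--Segal--Singer form on the fixed set $X^\gamma$, so that $\AS_1=\widehat A(X)\wedge\mathrm{ch}(E)$. In \S2 we construct approximations to the metric and the connection which split exactly at infinity. For these $\AS_\gamma$ has compact support in top degree, and its integral, denoted by $\reg\AS_\gamma$, does not depend on the approximation. It is the ordinary integral if $X^\gamma$ is compact.

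\begin{theorem}\label{main}
Each $\cK_W$ is finite dimensional, and is contained in $\rho^\delta L^2$ for every $\delta>0$. It equals the $L^2$ null space of $B_W$ if $\cK_{W'}=0$ for all $W'\supset W$ with $\dim W'=\dim W+2$. For every symmetry $\gamma$,
\begin{equation}\label{formula}
\Str(\gamma|\cK_0)=\reg_{X^\gamma}\AS_\gamma-\frac1{|G|}\sum_{(W,g)}\frac{\Str(g\gamma|\cK_W)}{|\det(1-g\gamma|_W)|}.
\end{equation}
The sum is over all $0\neq W\in\cA$ and $g\in G$ such that $g\gamma$ preserves $W$ and fixes no nonzero vector in $W$. For $\gamma=1$ the left side is $\Ind(D)$.
\end{theorem}

If $\cA$ contains no two-plane, then $\Ind(D)$ is the $L^2$ index. Otherwise it also counts solutions which just fail to be square integrable. A familiar example is the last of the $N$ zero modes of a magnetic field of flux $N$ in the plane.

In the complex linear case, $\cK_W$ is the tensor product of the spinors of $W$ with the corresponding null space of a twisted Dirac operator on $X_W$. Now $X_W$ is again QALE, and $g\gamma$ is a symmetry of it. So \eqref{formula} computes each numerator on its own right side, and after finitely many steps the index is expressed entirely through integrals of characteristic forms and characters.

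As an application, let $X_N$ be the Hilbert scheme of $N$ points of $\CC^2$ with barycentre $0$, with Nakajima's hyperk\"ahler metric. Let $L$ be the determinant of the tautological bundle, with a connection which factorizes over widely separated clusters, as in \S4.

\begin{theorem}\label{hilb}
The $L^2$ index of the Dirac operator of $X_N$ twisted by $L^m$ is
\[
k_N=\frac1{N^3}\sum_{a|N}\mu(N/a)\,(-1)^{m(N-a)+a-1}\binom{m^2a-1}{a-1},
\]
where $\mu$ is the M\"obius function.
\end{theorem}

For $m=2$ the first values are $1,-1,2,-7$. Up to sign, the $k_N$ are the genus zero Gopakumar--Vafa invariants of $\mathcal O(m-1)\oplus\mathcal O(-m-1)\to\mathbb P^1$, cf.\ \cite{CGMPS}. A relation of this kind is expected from five-dimensional gauge theory \cite{T}.

When $V/G$ has an isolated singularity, \eqref{formula} follows from the Atiyah--Patodi--Singer theorem. In that form it is used in the geometric McKay correspondence of Kronheimer and Nakajima \cite{KN} and in its three-dimensional version \cite{DW}. In higher depth, Fredholm theorems are due to Degeratu and Mazzeo \cite{DM} and to Kottke and Rochon \cite{KR1}. The latter also obtain finite dimensionality and decay of null spaces, under hypotheses on the indicial roots. The $L^2$ harmonic forms have been computed in important cases by Carron \cite{C2} and in \cite{KR2}. Albin and Gell-Redman \cite{AG} prove an index formula of arbitrary depth for incomplete wedge metrics. We know of no earlier index formula for twisted Dirac operators on QALE manifolds with non-isolated singularities. The principle behind \eqref{formula}, that the defect is the contribution of freely moving bound clusters, was proposed for supersymmetric matrix models in \cite{Y,SS,GG,KS}.

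We note one limitation. The strata in Definition \ref{qale} are flat, which is why no eta forms appear. Thus Theorem \ref{main} does not contain the formula of \cite{LMP} for a general fibration, and we do not treat quasi-fibred boundary metrics with curved strata.

The proof uses no pseudodifferential calculus. In \S2 we show that, for the approximating metrics, a certain supertrace equals $\reg\AS_\gamma$ at every scale. In \S3 we shrink $X$ to $V/G$, and prove that $D$ converges to a sum of flat Dirac operators, one on each stratum $W$, with coefficients in $\cK_W$. The supertrace of the limit gives the remaining terms of \eqref{formula}. Theorem \ref{hilb} is proved in \S4.

\section{Reduction to metrics of product type}

By induction over the charts, each $X_W$ has bounded geometry, and the part of $X$ over a ball of radius $r\geq1$ in $V/G$ has volume at most $Cr^{\dim V}$. We identify the $L^2$ spinors of nearby metrics in the usual unitary way. If two metrics and connections differ by at most $\delta$ in $C^1$ over an open set, then G\aa rding's inequality gives
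\begin{equation}\label{pert}
\|(D-D')u\|\leq C\delta\,(\|Du\|+\|u\|)
\end{equation}
for $u$ supported in that set.

We use the partition of unity introduced by Graf \cite{Gr} in many-body scattering theory.

\begin{lemma}\label{graf}
There are constants $0<c<C$ and a smooth partition of unity $(\lambda_W)_{W\in\cA}$ on $V$, with bounded derivatives and equivariant under the orthogonal maps preserving $\cA$, such that for every $W$:
\begin{itemize}
\item[(a)] $\lambda_W$ is supported in $U_{0W}(c)$;
\item[(b)] on $U_{0W}(C)$, only the $\lambda_{W'}$ with $W'\supset W$ are nonzero, and they depend only on the component of $v$ in $W^\perp$;
\item[(c)] within distance $c$ of $W$, all the $\lambda_{W'}$ depend only on the component $v_W$ of $v$ in $W$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a small $q>0$. Let $Q_W$ be the set of $v$ for which $W$ minimizes $\dist(v,W)^2-q^{\dim W}$ over $\cA$. Comparison with $V$ gives $\dist(v,W)^2\leq q^{\dim W}$ on $Q_W$. If $W'\not\supset W$, comparison with $W\cap W'$ gives
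\[
\dist(v,W\cap W')^2\geq q^{\dim W-1}-q^{\dim W}.
\]
Since $\dist(v,W\cap W')\leq C_0(\dist(v,W)+\dist(v,W'))$, the set $Q_W$ stays a positive distance from $W'$ when $q$ is small. Thus (a)--(c) hold for the characteristic functions of the $Q_W$. Convolve these with a radial mollifier of small support.
\end{proof}

By (c), for large $R$ each function $\lambda_W(\pi/R)$ is locally a function of the Euclidean coordinate of some chart. So it is smooth on $X$, with bounded derivatives, whatever the regularity of $\pi$. For the same reason, a continuous $\pi$ becomes Lipschitz when composed with $v\mapsto\sum\lambda_W(v/R)v_W$.

For large $R$ define a metric and a connection on $X$ by
\begin{equation}\label{approx}
(g_R,\nabla_R)=\sum_{W\in\cA}\lambda_W(\pi/R)\,(\Psi_{0W})_*(g_W,\nabla_W).
\end{equation}
Near a point $x$ the right side is evaluated using any lift of $\pi(x)$ to $V$. It makes sense by (a), and is independent of the lift by equivariance. These data are invariant under all symmetries, and differ from the original data by $O(R^{-1-\kappa})$ in every $C^l$ norm. Let $D_R$ be their Dirac operator. From now on we fix a symmetry $\gamma$.

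\begin{lemma}\label{split}
There is a constant $K$ with the following property. Suppose that $r\geq R$, $\rho(x)\geq Kr$ and $\dist(x,\gamma x)\leq r$. Then on the ball of radius $4r$ about $x$, the data \eqref{approx} are the product of a Euclidean space $F$, with $\dim F\geq2$, and data on another manifold. Moreover, $\gamma$ acts as the identity in the factor $F$.
\end{lemma}

\begin{proof}
Let $v\in V$ lift $\pi(x)$. For some $g\in G$ we have $|v-g\gamma v|\leq Cr$, so $v$ is within $C'r$ of the fixed space of $g\gamma$. Let $\cA_\gamma$ be the finite family of all intersections of members of $\cA$ and fixed spaces of elements of $G\gamma$.

Fix a large constant $A$. If $K$ is large enough, the pigeonhole principle gives $r'\in[Ar,Kr/A]$ such that each member of $\cA_\gamma$ is either within $r'$ of $v$, in which case we call it near, or farther than $Ar'$ from $v$. For large $A$, an intersection of near subspaces is near. Let $F$ be the smallest near member of $\cA_\gamma$, and $W$ the smallest near member of $\cA$. Then $F\subset W$, and $g\gamma$ fixes $F$ pointwise and preserves $W$. Also $F\neq0$, because $|v|\geq Kr$. Hence $\dim F\geq2$.

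The ball of radius $r'$ about $v$ lies in $U_{0W}(CR)$, and its image in $V/G_W$ embeds in $V/G$. By Lemma \ref{graf}(b) and the compatibility of the charts, the data \eqref{approx} over this ball are a product with $W$ in the chart $\Psi_{0W}$. In that chart $\gamma$ acts as $g\gamma$.
\end{proof}

It follows that the top degree part of $\AS_\gamma(g_R,\nabla_R)$ vanishes outside a compact set. So does the transgression form between two values of $R$, since $\dim F\geq2$. This defines $\reg\AS_\gamma$.

Fix an even Schwartz function $f$ with $f(0)=1$ and with Fourier transform supported in $[-1,1]$. Then $f(sD_R)$ is a smoothing operator of propagation at most $s$.

\begin{proposition}\label{exact}
Let $s\geq R$. The pointwise supertrace of $\gamma f(sD_R)$ vanishes where $\rho\geq Ks$, and its integral over $X$ equals $\reg\AS_\gamma$.
\end{proposition}

\begin{proof}
Let $\rho(x)\geq Ks$ and $\xi\in T_x^*X$. Let $h$ be an odd Schwartz function with Fourier transform supported in $[-s,s]$. We claim that the kernels of both $\gamma f(sD_R)$ and $c(\xi)\gamma h(D_R)$ have zero supertrace at $(x,x)$.

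If $\dist(x,\gamma x)>s$, both kernels vanish there. Otherwise we may compute them in the product given by Lemma \ref{split}. Choose a unit vector $e\in F$ orthogonal to $\xi$. Let $\sigma$ be the composition of $c(e)$ with the reflection in the hyperplane through $x$ normal to $e$. It fixes $x$, is odd for the grading, commutes with $\gamma$, and anticommutes with both $D_R$ and $c(\xi)$. So it commutes with the two operators, and the claim follows.

Now let $\chi$ be a smooth $\gamma$-invariant function of compact support, equal to $1$ on $\{\rho\leq Ks\}$. Write $f(s\lambda)-e^{-t\lambda^2}=\lambda h_t(\lambda)$. The function $h_t$ is odd. As $t\to0$ it differs by $O(t^\infty)$, in the Schwartz topology, from an odd function with Fourier transform supported in $[-2s,2s]$. After enlarging the set where $\chi=1$ to $\{\rho\leq2Ks\}$, the claim gives
\[
\Str\big(\chi\gamma(f(sD_R)-e^{-tD_R^2})\big)=\pm\tfrac12\Str\big(c(d\chi)\gamma h_t(D_R)\big)=O(t^\infty).
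\]
By the equivariant local index theorem \cite[Ch.~6]{BGV}, $\Str(\chi\gamma e^{-tD_R^2})$ tends to $\reg\AS_\gamma$.
\end{proof}

\section{The scaling limit}

Let $\ep_j\to0$ be a sequence of positive numbers, and put $D_j=\ep_j^{-1}D$. All limits in $j$ are taken along a fixed free ultrafilter. The bounded sequences in $L^2(X)$, modulo those whose norm tends to zero, form a Hilbert space. We write $[u_j]$ for the class of a sequence.

Call $(u_j)$ \emph{moderate} if $\|u_j\|+\|D_ju_j\|$ is bounded and $\ep_j\rho$ is uniformly bounded on the supports. Let $\cH$ be the closure of the space of classes of moderate sequences.

A function $\phi\in C_0(V/G)$ acts on classes as multiplication by $\phi(\ep_j\pi)$. This preserves $\cH$, since Lipschitz functions preserve moderate sequences. The action on $\cH$ is nondegenerate, so it extends to bounded Borel functions. We can therefore speak of the part of $\cH$ supported on a Borel set.

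Let $h$ be a Schwartz function with compactly supported Fourier transform. By finite propagation speed, $h(D_j)$ maps any bounded sequence with $\ep_j\rho$ uniformly bounded on the supports to a moderate one. So the operators $[h(D_j)]$ define a representation of $C_0(\mathbb R)$ on $\cH$, which is nondegenerate because $\|D_ju_j\|$ is bounded for moderate sequences. It is the functional calculus of a self-adjoint operator $\bD$. If $(u_j)$ is moderate, then $[u_j]$ is in the domain of $\bD$, and
\begin{equation}\label{dom}
\bD[u_j]=P[D_ju_j].
\end{equation}
Here $P$ is the orthogonal projection onto $\cH$, which commutes with $C_0(V/G)$.

The same construction applies to $B_W$ on $X_W$, giving a space $\cH(X_W)$, and to the Dirac operator of $M_W$, giving $\cH(M_W)$.

\subsection{Limiting behaviour of the operator}

Fix a cutoff function $\chi$ equal to $1$ on $[0,1]$ and supported in $[0,2]$.

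\begin{proposition}\label{limit}
The assertions of Theorem \ref{main} on the spaces $\cK_W$ hold. Moreover:
\begin{itemize}
\item[(a)] If $\psi_j\in\cK_W$ is bounded in $L^2(\ep_j\rho\leq1)$, then $\chi(\ep_j\rho)\psi_j$ is moderate, and $\ep_j^{-1}B_W(\chi(\ep_j\rho)\psi_j)\to0$. The classes of these sequences form exactly the part $\hK_W$ of $\cH(X_W)$ supported at the origin.
\item[(b)] There is a unitary isomorphism, compatible with supports, gradings and symmetries, under which
\[
\cH=\Big(\bigoplus_{W\in\cA}L^2(W;\hK_W)\Big)^G,\qquad \bD=\bigoplus_{W\in\cA}\partial_W,
\]
with $\partial_0=0$. The analogous statement holds for each $X_W$.
\end{itemize}
\end{proposition}

By (a), $\hK_W$ is the limit of the single finite dimensional space $\cK_W$, equipped with a sequence of inner products. These are invariant under the symmetries and under Clifford multiplication by unit vectors of $W$. Choosing orthonormal bases, we see that $\hK_W$ and $\cK_W$ have the same graded characters.

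\begin{proof}
We use descending induction on $W$, for all sequences $\ep_j$ at once. Since $X_V$ is closed, the case $W=V$ follows from the discreteness of the spectrum of $B_V$. We write out the inductive step for $X=X_0$. For $X_W$ one replaces $V$, $G$ and $\cA$ by $W^\perp$, $G_W$ and $\{W'\cap W^\perp:W'\supset W\}$.

\medskip\noindent\emph{Step 1: the limit away from the origin.}
Let $W\neq0$. On $M_W$ the square of the Dirac operator is $\Delta_W+B_W^2$. Rescale the variable in $W$ by $\ep_j$, and expand a moderate sequence in a Fourier series on a cube containing the supports. The series converges uniformly in $j$, and each coefficient is a moderate sequence on $X_W$. Therefore
\begin{equation}\label{prod}
\cH(M_W)=L^2(W)\otimes\cH(X_W).
\end{equation}

Let $O$ be a small ball about a point of $W^\circ$. Over $\ep_j^{-1}O$ the chart $\Psi_{0W}$ is defined, and \eqref{pert} holds with $\delta=O(\ep_j^{1+\kappa})$. Thus the chart identifies the moderate sequences on $X$ and on $M_W$ which are supported there, and intertwines the rescaled operators on them up to an error tending to zero. By \eqref{prod} and the inductive hypothesis, the part of $\cH$ supported on the image of $O\cap W$ is $L^2(O\cap W;\hK_W)$. These identifications are $G$-equivariant. We obtain the decomposition of $\cH$ in (b), with the summand for $W=0$ replaced by the part $\cH_0$ supported at the origin.

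For $a\in C_c^\infty(O\cap W)$ and small $\delta>0$, consider the sequence
\[
\ep_j^{\dim W/2}\,a(\ep_jw)\,\chi(\ep_j\rho(z)/\delta)\,\psi_j(z),\qquad (w,z)\in W\times X_W,
\]
where $\psi_j$ is as in (a). It is moderate, and by \eqref{dom} and (a), $\bD$ acts on its class as $\partial_W$. So $\bD=\partial_W$ on sections in $C_c^\infty(W^\circ;\hK_W)$. By Assumption \ref{gap}, $W\setminus W^\circ$ has codimension at least two, so these sections are dense in $H^1(W;\hK_W)$. Hence $\partial_W$ is essentially self-adjoint on them. It follows that the summands with $W\neq0$ reduce $\bD$, and that $\bD$ is the flat Dirac operator on them, across all smaller strata. Consequently $\cH_0$ reduces $\bD$ as well.

\medskip\noindent\emph{Step 2: a Hardy inequality.}
Let $d\geq2$ be such that $\cK_W=0$ whenever $0<\dim W<d$, and let $0\leq a<(d-1)/2$. We claim that there are $R_1$ and $C$ such that
\begin{equation}\label{hardy}
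\|\omega\rho^{-1/2}u\|\leq C\,\|\omega\rho^{1/2}Du\|
\end{equation}
for all $u\in H^1$ compactly supported in $\{\rho>R_1\}$, and all weights $\omega=e^{h(\log\rho)}$ with $h$ Lipschitz and $|h'|\leq a$.

Consider first a Euclidean space $W$ of dimension at least $d$, with radial variable $r=e^t$. After conjugation by $r^{(\dim W-1)/2}$, the operator $r\partial_W$ becomes a unitary multiple of $\partial_t+A$. Here $A$ is the Dirac operator of the unit sphere, and $|A|\geq(d-1)/2$. Since $\|(\partial_t+A)y\|\geq\|Ay\|$, we get
\begin{equation}\label{flat}
\|\omega r^{1/2}\partial_Wv\|\geq\big(\tfrac{d-1}2-a\big)\|\omega r^{-1/2}v\|
\end{equation}
for $v$ compactly supported away from $0$.

Suppose that the claim is false. Take $u_j$ supported in $\{\rho>j\}$, and weights $\omega_j$, for which the ratio of the norm on the right of \eqref{hardy} to the norm on the left tends to zero. Fix $T$, and choose cutoffs $\beta_k=\beta(T^{-1}\log\rho-k)$, with $\beta$ supported in $[0,2]$ and $\sum\beta_k^2=1$. Then
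\[
\sum_k\|\omega\rho^{1/2}D(\beta_ku)\|^2\leq2\|\omega\rho^{1/2}Du\|^2+C_1^2T^{-2}\|\omega\rho^{-1/2}u\|^2,
\]
with $C_1$ independent of $T$. So for some $k$ depending on $j$, the section $v_j=\beta_ku_j\neq0$ has ratio at most $C_1/T+o(1)$. It is supported in an annulus $\{1\leq\ep_j\rho\leq e^{2T}\}$ with $\ep_j\to0$.

After normalization, $(v_j)$ is moderate, and the rescaled weights converge uniformly on the annulus to a weight of the same kind. The class $[v_j]$ is nonzero, is supported away from the origin, and by \eqref{dom} has ratio at most $C_1/T$. For large $T$ this contradicts Step 1 and \eqref{flat}.

\medskip\noindent\emph{Step 3: the null space.}
Cutting off at large $\rho$ shows that, for bounded $\omega$, \eqref{hardy} remains true without the assumption of compact support if $\rho^{-1/2}u\in L^2$. Taking $\omega=1$, we obtain for all such $u$
\[
\|\rho^{-1/2}u\|\leq C\|\rho^{1/2}Du\|+C\|u\|_{L^2(\rho\leq2R_1)}.
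\]
By Rellich's lemma, $\cK_0$ is finite dimensional, and for every compactly supported $u\in H^1$ there is $\psi\in\cK_0$ with
\begin{equation}\label{fred}
\|\rho^{-1/2}(u-\psi)\|\leq C\|\rho^{1/2}Du\|.
\end{equation}
Applying \eqref{hardy} to a cutoff of $\psi\in\cK_0$ gives, for $R\geq4R_1$,
\begin{equation}\label{tail}
\|\rho^{-1/2}\psi\|_{L^2(\rho\geq R)}\leq C\|\rho^{-1/2}\psi\|_{L^2(R/2\leq\rho\leq R)}.
\end{equation}
Using instead $\omega=\min(\rho,T)^a$ and letting $T\to\infty$, we find that $\rho^{a-1/2}\psi\in L^2$. Every $a<1/2$ is allowed, and $a=1/2$ is allowed if we can take $d=3$. This proves the assertions on $\cK_0$ in Theorem \ref{main}.

\medskip\noindent\emph{Step 4: the limit at the origin.}
Let $\psi_j$ be as in (a). By \eqref{tail}, $(\ep_j\rho)^{-1/2}\psi_j$ is bounded in $L^2(\ep_j\rho\geq1)$. So for each $T\geq1$ the sequence $\chi(\ep_j\rho/T)\psi_j$ is moderate. By \eqref{dom}, $\bD$ maps its class to an element supported in $\{r\geq T\}$.

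Fix $W\neq0$. As $T\to\infty$, the components of these classes on $W$ fit together to give a section $\varphi$ on all of $W$, with
\[
\partial_W\varphi=0,\qquad\int_{r\geq1}r^{-1}|\varphi|^2<\infty.
\]
The spherical means of the subharmonic function $|\varphi|^2$ are nondecreasing, so $\varphi=0$. Thus $[\chi(\ep_j\rho)\psi_j]$ lies in $\cH_0$. The norm of $\psi_j$ on the support of $d\chi(\ep_j\rho)$ then tends to zero, and so $D_j(\chi(\ep_j\rho)\psi_j)\to0$. We have shown that these classes form a finite dimensional subspace $\hK_0\subset\cH_0$, on which $\bD=0$.

It remains to prove that $\hK_0=\cH_0$. Since $\cH_0$ reduces $\bD$, it has a dense set of elements of the form $u=h(\bD)u'$, with $u'\in\cH_0$ and $h$ having compactly supported Fourier transform. Such a $u$ is the class of a moderate sequence $u_j$, say with $\|D_ju_j\|\leq M$.

For $0<\delta<1$ put $v_j=\chi(\ep_j\rho/\delta)u_j$. As $u$ is supported at the origin, $[v_j]=u$ and $\lim\|D_jv_j\|\leq M$. By \eqref{fred} there are $\psi_j\in\cK_0$ with
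\[
\|v_j-\psi_j\|_{L^2(\ep_j\rho\leq2\delta)}\leq C(\delta/\ep_j)^{1/2}\|\rho^{1/2}Dv_j\|\leq C\delta\|D_jv_j\|.
\]
So $\psi_j$ is bounded in $L^2(\ep_j\rho\leq2\delta)$, and hence in $L^2(\ep_j\rho\leq1)$ by \eqref{tail}. Its mass concentrates at the origin, by the first part of this step. Therefore $u$ lies within $C\delta M$ of $\hK_0$. Letting $\delta\to0$ completes the induction.
\end{proof}

\subsection{Limit of the supertrace}

By Proposition \ref{limit} and Rellich's lemma, the classes of moderate sequences with given bounds on norms and supports form a precompact set in $\cH$. The Fourier expansion used for \eqref{prod} gives the same property for $\cH(M_W)$. To pass to the limit in a trace we need a quantitative version.

\begin{lemma}\label{weyl}
For each $A$ there is $C$ such that, for all $j$ and all $\nu\geq1$, a space of sections supported in $\{\ep_j\rho\leq A\}$ on which $\|D_ju\|\leq\nu\|u\|$ has dimension at most $C\nu^n$.
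\end{lemma}

\begin{proof}
Fix $\Lambda$. We first show that the spaces of sections supported over a ball of radius $r\geq1$ in $V/G$, on which $\|Du\|\leq\Lambda r^{-1}\|u\|$, have dimension bounded independently of the ball. If not, take balls with centres $v_i$ and radii $r_i$ for which the dimensions tend to infinity. Bounded geometry forces $r_i\to\infty$, and we use the scales $1/r_i$.

If $|v_i|/r_i$ is bounded along a subsequence, orthonormal bases of these spaces give an infinite orthonormal set in a precompact subset of $\cH$, which is absurd. Otherwise, pass to a subsequence along which every ratio $\dist(v_i,W')/r_i$ is bounded or tends to infinity. Let $W\neq0$ be the intersection of the $W'\in\cA$ for which it is bounded. The balls then lie in the chart $\Psi_{0W}$. After translating along $W$, and using \eqref{pert}, we reach the same contradiction in $\cH(M_W)$.

Now put $r=(\ep_j\nu)^{-1}$. If $r<1$, the lemma follows from bounded geometry and the volume bound. If $r\geq1$, cover the region by at most $C\nu^{\dim V}$ balls of radius $r$, with bounded overlap. Choose subordinate cutoffs with $\sum\beta_k^2=1$ and $|d\beta_k|\leq C/r$. If $\|Du\|\leq r^{-1}\|u\|$, then
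\[
\sum_k\|D(\beta_ku)\|^2\leq C_2r^{-2}\sum_k\|\beta_ku\|^2.
\]
Take $\Lambda^2>C_2$. If each $\beta_ku$ is orthogonal to the Dirichlet eigensections of $D^2$ over its ball with eigenvalue at most $\Lambda^2r^{-2}$, then $u=0$. By the first part, these are at most $C\nu^{\dim V}$ linear conditions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only \eqref{formula} remains. Choose $\theta$ with $(1+\kappa)^{-1}<\theta<1$, and put $R_j=\ep_j^{-\theta}$ and $D_j'=\ep_j^{-1}D_{R_j}$. Since $\ep_j^{-1}R_j^{-1-\kappa}\to0$, \eqref{pert} shows that the resolvents of $D_j'$ and $D_j$ differ by an operator tending to zero in norm. Hence so does $f(D_j')-f(D_j)$. It also shows that Lemma \ref{weyl} holds for $D_j'$.

Let $\phi_j=\chi(\ep_j\rho/A)$, where $A\geq K$ is large. As $R_j\leq\ep_j^{-1}$, Proposition \ref{exact} gives
\begin{equation}\label{const}
\Str\big(\gamma\phi_jf(D_j')\phi_j\big)=\reg\AS_\gamma\qquad\text{for all large }j.
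\end{equation}

Write $Q_j=(D_j'+i)^{-1}$. Suppose that $\|\phi_jQ_ju\|\geq\tau\|u\|$ on some subspace, with $0<\tau\leq1$. Then $v=\phi_jQ_ju$ satisfies $\|D_j'v\|\leq C\tau^{-1}\|v\|$. By Lemma \ref{weyl}, the $k$th singular value of $\phi_jQ_j$ is therefore at most $Ck^{-1/n}$, uniformly in $j$.

If $\phi_j'$ is a similar cutoff, equal to $1$ on the support of $\phi_j$, then
\[
\phi_jQ_j=\phi_jQ_j\big(\phi_j'+[D_j',\phi_j']Q_j\big).
\]
Iterating, we write $\phi_jQ_j^{l}$ as a sum of products, each containing $l$ factors of the type just estimated together with uniformly bounded factors. Taking $l=2n$, we see that the singular values of $T_j=\phi_jf(D_j')\phi_j$ are at most $Ck^{-2}$.

So the $T_j$ are approximated in trace norm, uniformly in $j$, by operators of bounded rank. The supertraces in \eqref{const} therefore converge to the supertrace of $\gamma[T_j]$. The self-adjoint operator $[T_j]$ has range in $\cH$, where it equals $\phi f(\bD)\phi$ with $\phi=\chi(r/A)$. Thus
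\[
\reg\AS_\gamma=\Str\big(\gamma\phi f(\bD)\phi\big).
\]

We evaluate this with Proposition \ref{limit}. The summand $W=0$ contributes $\Str(\gamma|\cK_0)$. For $W\neq0$, the operator $f(\partial_W)$ is convolution with a compactly supported scalar function $k_W$ of integral $f(0)=1$. Inserting the projection onto the $G$-invariant sections, we find that the remaining summands contribute
\[
\frac1{|G|}\sum_{g\in G}\ \sum_{0\neq W=g\gamma W}\Str(g\gamma|\cK_W)\int_W\phi(w)^2\,k_W(w-g\gamma w)\,dw.
\]
If $g\gamma$ fixes a unit vector $e\in W$, then it commutes with the odd invertible operator $c(e)$, and its supertrace on $\cK_W$ vanishes. Otherwise, for $A$ large, the integral equals $|\det(1-g\gamma|_W)|^{-1}$. This is \eqref{formula}.
\end{proof}

\section{The Hilbert schemes of the plane}

Here $V=\{x\in(\CC^2)^N:\sum x_i=0\}$ and $G=S_N$, and $\cA$ consists of the diagonals, which correspond to partitions of $\{1,\dots,N\}$. For a partition with blocks of sizes $N_1,\dots,N_d$ we have $X_W=\prod X_{N_i}$. The charts send a family of widely separated subschemes to their union. Carron \cite{C1} proved that Nakajima's metric is Joyce's QALE metric. All differences of dimension in $\cA$ are multiples of four, so every $\cK_W$ is an $L^2$ null space.

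In each chart, $L$ is the exterior product of the corresponding line bundles on the $X_{N_i}$. Since these are determinants, interchanging blocks of sizes $a$ and $b$ acts with the sign $(-1)^{ab}$. We give the bundles $L$ Hermitian connections which agree with the product connections in the charts, up to the error allowed in Definition \ref{qale}. Such connections exist, by induction on $N$. Indeed, one can prescribe the product metric and connection wherever the blocks of a proper partition are sufficiently far apart. By induction these prescriptions agree on overlaps, and they cover the complement of a compact set.

\begin{proof}[Proof of Theorem \ref{hilb}]
We first compute $I_N=\reg_{X_N}\widehat A\wedge\mathrm{ch}(L^m)$. Let $A$ be a flat complex two-torus. The generalized Kummer variety $Y_N$ is the Hilbert scheme resolution of $\{x\in A^N:\sum x_i=0\}/S_N$. It is locally modelled on the spaces $M_W$, in flat coordinates on $A$.

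If $A$ is large enough, formula \eqref{approx} defines a metric on $Y_N$, and a connection on the determinant $L$ of its tautological bundle. By Lemma \ref{split}, the index density is supported near the fibres over the $N^4$ points with $x_1=\dots=x_N$. Each of these contributes $I_N$. The canonical bundle of $Y_N$ is trivial, so $N^4I_N=\chi(Y_N,L^m)$.

For $N\geq3$ and a line bundle $L'$ on $Y_N$, the formula of Britze and Nieper \cite{BN} reads
\[
\chi(Y_N,L')=N\binom{q(L')/2+N-1}{N-1}.
\]
Here $q$ is the Beauville--Bogomolov form, and $q(L)=-2N$. For $N=2$, the surface $Y_2$ is a K3 surface and $c_1(L)^2=-8$, so $\chi(Y_2,L^m)=2-4m^2$. In all cases, including the trivial case $N=1$,
\begin{equation}\label{bulk}
N^3I_N=(-1)^{N-1}\binom{m^2N-1}{N-1}.
\end{equation}

We turn to the sum in \eqref{formula}, with $\gamma=1$. An element $g$ which preserves $W$ permutes the blocks of the partition. It has no fixed vector in $W$ exactly when it permutes them in a single cycle. There are then $d$ blocks, all of size $a=N/d$, and the number of such pairs $(W,g)$ is $N!/d$.

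Identify spinors with $(0,*)$-forms. Then $\cK_W$ is the graded tensor product of $\Lambda^{0,*}W$ with $d$ copies of the null space on $X_a$. The space $W$ is the tensor product of $\CC^2$ with the standard $(d-1)$-dimensional representation of $S_d$. So $g$ has supertrace $d^2$ on $\Lambda^{0,*}W$, and the real determinant of $1-g$ on $W$ is $d^4$. A cyclic permutation of the $d$ null spaces has supertrace $k_a$. It is multiplied by the sign $(-1)^{ma(d-1)}$ coming from $L^m$. Theorem \ref{main} now gives the multiple cover formula
\[
I_N=\sum_{ad=N}(-1)^{m(N-a)}\,\frac{k_a}{d^3}.
\]
Multiply by $(-1)^{mN}N^3$, insert \eqref{bulk}, and apply M\"obius inversion.
\end{proof}

For $N=2$ this gives $k_2=-\lfloor m^2/4\rfloor$ on the Eguchi--Hanson space. As a check in higher depth, consider the Gauss--Bonnet operator. Each term of \eqref{formula} then has weight $1/d$ in place of $1/d^3$, and $Y_N$ has Euler number $N^4\sum_{d|N}1/d$. So the $L^2$ Euler characteristic of $X_N$ is $1$ for every $N$, in agreement with the proof of the Vafa--Witten conjecture in \cite{KR2}.

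{\small
\begin{thebibliography}{99}

\bibitem{AG} P. Albin and J. Gell-Redman. The index formula for families of Dirac type operators on pseudomanifolds. \emph{J. Differential Geom.} 125 (2023).

\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer. Spectral asymmetry and Riemannian geometry I. \emph{Math. Proc. Cambridge Philos. Soc.} 77 (1975).

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne. \emph{Heat kernels and Dirac operators}. Springer, 1992.

\bibitem{BC} J.-M. Bismut and J. Cheeger. $\eta$-invariants and their adiabatic limits. \emph{J. Amer. Math. Soc.} 2 (1989).

\bibitem{BN} M. Britze and M. A. Nieper. Hirzebruch--Riemann--Roch formulae on irreducible symplectic K\"ahler manifolds. Preprint, 2001.

\bibitem{CGMPS} N. Caporaso, L. Griguolo, M. Mari\~no, S. Pasquetti and D. Seminara. Phase transitions, double-scaling limit, and topological strings. \emph{Phys. Rev. D} 75 (2007).

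\bibitem{C1} G. Carron. On the quasi-asymptotically locally Euclidean geometry of Nakajima's metric. \emph{J. Inst. Math. Jussieu} 10 (2011).

\bibitem{C2} G. Carron. Cohomologie $L^2$ des vari\'et\'es QALE. \emph{J. Reine Angew. Math.} 655 (2011).

\bibitem{CDR} R. Conlon, A. Degeratu and F. Rochon. Quasi-asymptotically conical Calabi--Yau manifolds. \emph{Geom. Topol.} 23 (2019).

\bibitem{DM} A. Degeratu and R. Mazzeo. Fredholm theory for elliptic operators on quasi-asymptotically conical spaces. \emph{Proc. London Math. Soc.} 116 (2018).

\bibitem{DW} A. Degeratu and T. Walpuski. Rigid HYM connections on tautological bundles over ALE crepant resolutions in dimension three. \emph{SIGMA} 12 (2016).

\bibitem{Gr} G. M. Graf. Asymptotic completeness for $N$-body short-range quantum systems: a new proof. \emph{Comm. Math. Phys.} 132 (1990).

\bibitem{GG} M. B. Green and M. Gutperle. D-particle bound states and the D-instanton measure. \emph{J. High Energy Phys.} (1998).

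\bibitem{J} D. Joyce. \emph{Compact manifolds with special holonomy}. Oxford University Press, 2000.

\bibitem{KS} V. G. Kac and A. V. Smilga. Normalized vacuum states in $\mathcal N=4$ supersymmetric Yang--Mills quantum mechanics with any gauge group. \emph{Nuclear Phys. B} 571 (2000).

\bibitem{KR1} C. Kottke and F. Rochon. Quasi-fibered boundary pseudodifferential operators. arXiv:2103.16650.

\bibitem{KR2} C. Kottke and F. Rochon. $L^2$-cohomology of quasi-fibered boundary metrics. arXiv:2103.16655.

\bibitem{KN} P. B. Kronheimer and H. Nakajima. Yang--Mills instantons on ALE gravitational instantons. \emph{Math. Ann.} 288 (1990).

\bibitem{LMP} E. Leichtnam, R. Mazzeo and P. Piazza. The index of Dirac operators on manifolds with fibered boundaries. arXiv:math/0609614.

\bibitem{SS} S. Sethi and M. Stern. D-brane bound states redux. \emph{Comm. Math. Phys.} 194 (1998).

\bibitem{T} Y. Tachikawa. Five-dimensional Chern--Simons terms and Nekrasov's instanton counting. \emph{J. High Energy Phys.} (2004).

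\bibitem{V} B. Vaillant. \emph{Index- and spectral theory for manifolds with generalized fibred cusps}. Dissertation, Bonn, 2001.

\bibitem{Y} P. Yi. Witten index and threshold bound states of D-branes. \emph{Nuclear Phys. B} 505 (1997).

\end{thebibliography}}

\end{document}
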